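\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}{\partial_\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The threshold resonance of a twisted waveguide]
{The threshold resonance of a slightly twisted waveguide, by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruneau, Miranda and Popoff proved that a slightly twisted waveguide has exactly
one resonance near the bottom of its spectrum. They showed that it is simple and
purely imaginary, and found its leading term. We give a short proof of this
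theorem which does not use the resolvent of the straight guide. Completing a
square in the quadratic form produces unknowns in which the problem is a small
analytic perturbation of a diagonal block matrix, with one entry equal to $-2ik$
and the other invertible. The theorem is read off from the inverse of this matrix.
The same unknowns serve at the upper thresholds.
\end{abstract}

\maketitle

\section{Introduction}

Consider the straight tube $\Omega=\omega\times\R$, with points $(x_t,x_3)$, where
$\omega\subset\R^2$ is a bounded Lipschitz domain which is not invariant under the
rotations about the origin. We write $\lambda_1<\lambda_2<\cdots$ for the distinct
Dirichlet eigenvalues of $\omega$ and $\pi_q$ for the corresponding orthogonal
projections. The eigenvalue $\lambda_1$ is simple, with a normalized eigenfunction
$\psi>0$. The Dirichlet Laplacian $H_0$ of $\Omega$ has spectrum
$[\lambda_1,\infty)$, and the $\lambda_q$ are its thresholds. We put
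$\gamma:=(\lambda_2-\lambda_1)^{1/2}$.

A weak attractive perturbation turns the lowest threshold into an eigenvalue. See
\cite{Si76} for the line and \cite{BGRS,Gr04,Gr05} for deformed guides. Twisting
is repulsive and produces no such eigenvalue \cite{EKK}. Bruneau, Miranda and
Popoff \cite{BMP} showed that it produces a resonance instead, and their result was
later extended to bent and periodically twisted tubes \cite{BMPP}. General small
localized perturbations of cylinders are studied in \cite{Ga,BZZ}.

The setting of \cite{BMP} is the following. The rate of twisting is
$\delta\varepsilon(x_3)$, where $\delta>0$ is small and $\varepsilon$ is a non-zero
real $C^1$ function such that
\begin{equation}\label{hyp}
|\varepsilon(x_3)|+|\varepsilon'(x_3)|\le Ce^{-\alpha\langle x_3\rangle},
\qquad \langle x_3\rangle:=(1+x_3^2)^{1/2},
\end{equation}
with $\alpha>2\gamma$. Once the tube is straightened, its Dirichlet Laplacian
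becomes the operator $H(\delta)$ in $L^2(\Omega)$ defined by the form
\[
\int_\Omega|\nabla_tu|^2+|\partial_3u+\delta\varepsilon\,\pf u|^2,
\qquad u\in H^1_0(\Omega),\qquad \pf:=x_1\partial_2-x_2\partial_1 .
\]
This form shows that $H(\delta)\ge\lambda_1$, so that
$R(k):=(H(\delta)-\lambda_1-k^2)^{-1}$ exists for $\im k>0$. Fix
$\gamma<N<\alpha/2$ and set $\eta:=e^{-N\langle x_3\rangle}$. The resonances are
the poles of the meromorphic extension of $\eta R(k)\eta$, and the multiplicity of
a resonance is the rank of the residue. The main theorem of \cite{BMP}, which is
Theorem \ref{T:main} below, says that a fixed neighborhood of $0$ contains exactly
one resonance, that it is simple and purely imaginary, and that it equals
$-i\mu\delta^2+O(\delta^3)$. Here, with $D_3:=-i\partial_3$,
\begin{equation}\label{mu}
\mu:=\frac12\sum_{q\ge2}(\lambda_q-\lambda_1)\,\|\pi_q\pf\psi\|^2\,
\big\langle\varepsilon,(D_3^2+\lambda_q-\lambda_1)^{-1}\varepsilon\big\rangle .
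\end{equation}

The proofs in \cite{BMP,BMPP} follow the scheme of \cite{Si76}, as does the general
theory of \cite{Ga,BZZ}. One continues the free resolvent, splits off its pole at
$k=0$, estimates the perturbation applied to the regular part, and inverts the
singular operator which results. It then remains to see that the pole at $0$
cancels and that the new residue does not vanish.

In this article the pole at $0$ is never introduced. We start from the identity
\begin{equation}\label{square}
\int_\R\big((a')^2-k^2a^2\big)\,dx
=-2ik\,a(0)^2+\int_\R\big(a'-ik\sgn(x)\,a\big)^2dx,\qquad a\in H^1(\R),
\end{equation}
and take $a(0)$ and $a'-ik\sgn(x)a$ as unknowns for the first transverse mode.
They range over $\C\times L^2(\R)$, a space which has no weight and does not depend
on $k$, and the outgoing condition is built into them. In these unknowns the
threshold is just a simple zero of one matrix entry. The extension, the pole and
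its residue then come from a single $2\times2$ block inversion. Only first
derivatives occur, so no elliptic regularity is needed.

For imaginary $k$, \eqref{square} is the classical ground state factorization for a
point interaction. The block inversion is the usual Schur complement, or Feshbach
formula (see \cite{SZ}), and Rouch\'e's theorem is applied to a scalar equation as
in \cite{BMP}. What we have not found elsewhere is the use of \eqref{square} as a
change of unknowns which performs the continuation. Sections \ref{S2} and \ref{S3}
contain the whole proof and use no result from the papers cited above. Section
\ref{S4} is a supplement on the upper thresholds.

\section{Preliminary decomposition of the quadratic form}\label{S2}

To preserve analyticity in $k$, all pairings are bilinear. Thus
$\langle y,z\rangle=\int yz$, and $y\otimes z$ is the operator
$g\mapsto\langle z,g\rangle y$. A bounded bilinear form on a Hilbert space is
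identified with the operator from that space to its dual, and $\top$ denotes
transposition. We fix $0<r<\gamma$. Estimates $O(\cdot)$ hold in norm as
$\delta\to0$, uniformly for $|k|\le r$.

The bilinear form of $H(\delta)-\lambda_1-k^2$ is $h_k+W_\delta$, where
\begin{align*}
h_k(u,\tilde u)&:=\int_\Omega\nabla u\cdot\nabla\tilde u-(\lambda_1+k^2)u\tilde u,\\
W_\delta(u,\tilde u)&:=\int_\Omega
\delta\varepsilon\,(\pf u\,\partial_3\tilde u+\partial_3u\,\pf\tilde u)
+\delta^2\varepsilon^2\,\pf u\,\pf\tilde u .
\end{align*}
Let $V\subset H^1_0(\Omega)$, with norm $\|\nabla v\|$, consist of the functions
orthogonal to $\psi$ on almost every cross section. Each $u\in H^1_0(\Omega)$ is
uniquely of the form $\psi(x_t)a(x_3)+v$ with $a\in H^1(\R)$ and $v\in V$. As
$\psi$ is an eigenfunction,
\begin{equation}\label{split}
h_k(\psi a+v,\psi\tilde a+\tilde v)=\int_\R(a'\tilde a'-k^2a\tilde a)+h_k(v,\tilde v).
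\end{equation}

For $\xi=(c,p,v)$ in $E:=\C\times L^2(\R)\times V$ and any $k\in\C$, define
\begin{equation}\label{U}
U(k)\xi:=\psi a+v,\qquad a(x):=c\,e^{ik|x|}+\int_0^xe^{ik|x-y|}p(y)\,dy .
\end{equation}
In other words, $a$ is the unique solution of
\begin{equation}\label{ode}
a'-ik\sgn(x)\,a=p,\qquad a(0)=c .
\end{equation}
Finally, let $A_0(k)$ be the form $\langle p,\tilde p\rangle+h_k(v,\tilde v)$ on
$L^2(\R)\times V$.

\begin{lemma}\label{L}
\begin{enumerate}
\item[i)] The operators $\eta U(k)$, $\eta\partial_3U(k)$ and $\eta\pf U(k)$ are
bounded from $E$ to $L^2(\Omega)$ and analytic in $k$ for $|\im k|<\gamma$.
\item[ii)] If $\im k>0$, then $U(k)$ is an isomorphism from $E$ onto
$H^1_0(\Omega)$, and
\[
h_k\big(U(k)\xi,U(k)\tilde\xi\big)
=-2ik\,c\tilde c+\langle p,\tilde p\rangle+h_k(v,\tilde v).
\]
\item[iii)] For $|k|\le r$, $A_0(k)$ is invertible, with uniformly bounded inverse.
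\end{enumerate}
\end{lemma}

\begin{proof}
i) For $y$ between $0$ and $x$, the function $\eta(x)e^{ik|x-y|}$ is analytic in
$k$ and bounded by $e^{-(N-\gamma)|x|}$. This bound is square integrable on $\R$
and on $\{|y|\le|x|\}$. Hence $(c,p)\mapsto\eta a$ is an analytic family of
Hilbert--Schmidt operators. For the derivatives, use $a'=p+ik\sgn(x)a$ and
$\pf(\psi a)=(\pf\psi)a$.

ii) On each half-line the integral in \eqref{U} is now a convolution with an
integrable function. So $a\in L^2(\R)$, and $a\in H^1(\R)$ by \eqref{ode}.
Conversely, \eqref{ode} assigns to each $a\in H^1(\R)$ its pair
$(c,p)\in\C\times L^2(\R)$. Moreover,
\[
p\tilde p=a'\tilde a'-k^2a\tilde a-ik\sgn(x)(a\tilde a)',\qquad
\int_\R\sgn(x)(a\tilde a)'=-2c\tilde c .
\]
Integrating the first identity and using \eqref{split} gives the formula.

iii) On $V$ we have $\|\nabla v\|^2\ge\lambda_2\|v\|^2$, so
$\re h_k(v,\bar v)\ge\big(1-\frac{\lambda_1+r^2}{\lambda_2}\big)\|\nabla v\|^2$.
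The constant is positive, and the Lax--Milgram theorem applies.
\end{proof}

Since $|\varepsilon|\le C\eta^2$, part i) shows that
$W_\delta(U(k)\,\cdot,U(k)\,\cdot)$ is an analytic family of bounded symmetric
forms on $E$, of norm $O(\delta)$. For $|k|<\gamma$ we may therefore define, in the
decomposition $E=\C\times(L^2(\R)\times V)$,
\begin{equation}\label{M}
M(k):=\begin{pmatrix}-2ik&0\\0&A_0(k)\end{pmatrix}
+W_\delta\big(U(k)\,\cdot,U(k)\,\cdot\big)
=:\begin{pmatrix}w-2ik&b^\top\\ b&A\end{pmatrix},
\end{equation}
where $w$, $b$ and $A-A_0$ are analytic in $k$ and $O(\delta)$. If $\im k>0$,
part ii) says that $M(k)=U(k)^\top(H(\delta)-\lambda_1-k^2)U(k)$, where the middle
factor is an isomorphism from $H^1_0(\Omega)$ onto its dual. Consequently
\begin{equation}\label{R}
\eta R(k)\eta=\big(\eta U(k)\big)\,M(k)^{-1}\,\big(\eta U(k)\big)^\top,
\qquad \im k>0,\quad |k|<\gamma .
\end{equation}

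\section{Extension of the resolvent and location of the resonance}\label{S3}

By Lemma \ref{L} iii) and a Neumann series, for small $\delta$ the block $A$ is
invertible near the closed disc $|k|\le r$, and $A^{-1}=A_0^{-1}+O(\delta)$. Put
\[
f(k):=w-\langle b,A^{-1}b\rangle\in\C,\qquad \zeta(k):=(1,-A^{-1}b)\in E .
\]
Both are analytic near that disc, and $f=O(\delta)$. Gaussian elimination in the
symmetric matrix \eqref{M} gives, wherever $f(k)\ne2ik$,
\begin{equation}\label{schur}
M(k)^{-1}=\begin{pmatrix}0&0\\0&A^{-1}\end{pmatrix}
+\frac{\zeta(k)\otimes\zeta(k)}{f(k)-2ik}.
\end{equation}
We need only one value of $f$.

\begin{proposition}\label{P}
We have $f(0)=2\mu\delta^2+O(\delta^3)$, and $\mu>0$.
\end{proposition}

\begin{proof}
At $k=0$ we have $U(0)(1,0,0)=\psi$, which does not depend on $x_3$. With
$g:=\varepsilon\,\pf\psi$, this gives
\[
W_\delta(\psi,u)=\delta\langle g,\partial_3u\rangle
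+\delta^2\langle g,\varepsilon\,\pf u\rangle .
\]
Taking $u=\psi$ we find $w=\delta^2\|g\|^2$. Next take $u=U(0)(0,p,v)$, for which
$\partial_3u=\psi p+\partial_3v$. Since
$\int_\omega\psi\,\pf\psi=\frac12\int_\omega\pf(\psi^2)=0$, we have
$\pi_1\pf\psi=0$ and $\langle g,\psi p\rangle=0$. So, up to $O(\delta^2)$, $b$ is
the functional $(p,v)\mapsto-\delta\langle\varepsilon'\pf\psi,v\rangle$. On $V$,
$A_0(0)$ is the form of $H_0-\lambda_1$, which acts as $D_3^2+\lambda_q-\lambda_1$
on the range of $\pi_q$. Therefore
\[
f(0)=\delta^2\sum_{q\ge2}\|\pi_q\pf\psi\|^2
\Big(\|\varepsilon\|^2
-\big\langle\varepsilon',(D_3^2+\lambda_q-\lambda_1)^{-1}\varepsilon'\big\rangle\Big)
+O(\delta^3).
\]
As $1-D_3^2(D_3^2+s)^{-1}=s(D_3^2+s)^{-1}$ for $s>0$, the sum equals $2\mu$.

In \eqref{mu} each $\|\pi_q\pf\psi\|^2$ has a positive coefficient, so $\mu>0$
unless $\pf\psi=0$. In that case the extension of $\psi$ by zero, which lies in
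$H^1(\R^2)$, would be rotation invariant. So would its support $\overline\omega$
and the interior $\omega$ of that support, contrary to our assumption.
\end{proof}

\begin{theorem}[Bruneau, Miranda, Popoff]\label{T:main}
Assume \eqref{hyp} with $\alpha>2\gamma$, and let $\cD\subset\{|k|<\gamma\}$ be a
compact neighborhood of $0$. For all sufficiently small $\delta$, the function
$k\mapsto\eta R(k)\eta$, with values in the bounded operators on $L^2(\Omega)$,
extends meromorphically from $\{\im k>0\}$ to $\cD$. The extension has exactly one
pole $k(\delta)$ in $\cD$. This pole is simple, its residue has rank one, and
\[
\re k(\delta)=0,\qquad k(\delta)=-i\mu\delta^2+O(\delta^3),
\]
where $\mu>0$ is given by \eqref{mu}.
\end{theorem}

\begin{proof}
Choose $r<\gamma$ with $\cD\subset\{|k|<r\}$. By \eqref{R} and \eqref{schur},
\begin{equation}\label{final}
\eta R(k)\eta=B(k)+\frac{u(k)\otimes u(k)}{f(k)-2ik},\qquad
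u(k):=\eta U(k)\zeta(k),
\end{equation}
where $B$ and $u$ are analytic for $|k|<r$. This is the meromorphic extension. The
vector $u(k)$ is never zero, because the function $a$ in $U(k)\zeta(k)$ is
continuous and $a(0)=1$.

Since $f=O(\delta)$, Rouch\'e's theorem on $|k|=r$ shows that $f(k)-2ik$ has
exactly one zero $k(\delta)$ in the disc, and that this zero is simple. By
\eqref{final} it is the only pole, it is a simple pole, and its residue has rank
one.

Schwarz's lemma gives $f(k)-f(0)=O(\delta|k|)$. Hence
$2ik(\delta)\,(1+O(\delta))=f(0)$, and Proposition \ref{P} yields the expansion. In
particular $k(\delta)\in\cD$ for small $\delta$.

Finally, $U(k)$ and $M(k)$ are built from real data and the number $ik$, so
$f(-\bar k)=\overline{f(k)}$. Thus $-\overline{k(\delta)}$ is also a zero of
$f(k)-2ik$. By uniqueness it equals $k(\delta)$, that is, $\re k(\delta)=0$.
\end{proof}

\section{Upper thresholds}\label{S4}

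The paper \cite{BMP} also treats a threshold $\Lambda=\lambda_{q_0}$, $q_0\ge2$, of
multiplicity $m$. For this it suffices to complete the square in finitely many
modes. Let $r_0:=\min_{q\ne q_0}|\lambda_q-\Lambda|^{1/2}$, assume \eqref{hyp} with
$\alpha>2r_0$, and take $r_0<N<\alpha/2$. For $q>q_0$ put
$G_q:=(D_3^2+\lambda_q-\Lambda)^{-1}$. For $q<q_0$ let $G_q$ be the limit of
$(D_3^2-\kappa^2)^{-1}$, with weights $\eta$ on both sides, as $\kappa$ tends to
$(\Lambda-\lambda_q)^{1/2}$ from the upper half-plane. Given a real orthonormal
basis $e_1,\dots,e_m$ of the range of $\pi_{q_0}$, define the $m\times m$ matrix
\[
\Upsilon_{jl}:=\frac12\sum_{q\ne q_0}(\lambda_q-\Lambda)\,
\langle\pf e_j,\pi_q\pf e_l\rangle\,\langle\varepsilon,G_q\varepsilon\rangle ,
\]
and let $\nu_1,\dots,\nu_m$ be its eigenvalues.

\begin{theorem}\label{T:upper}
Let $0<r<r_0$. For small $\delta$, the function
$\eta(H(\delta)-\Lambda-k^2)^{-1}\eta$ extends meromorphically from
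$\{\re k>0,\ \im k>0\}$ to $\{|k|<r\}$. It has there at most $m$ poles, counted
with multiplicity, and they are among $m$ numbers
$k_l(\delta)=-i\nu_l\delta^2+o(\delta^2)$.
\end{theorem}

\begin{proof}
Add real orthonormal eigenfunctions $e_{m+1},\dots,e_n$, with eigenvalues
$\sigma_j<\Lambda$, which span all the lower eigenspaces. Let $V$ now be orthogonal
to $e_1,\dots,e_n$, and replace $\lambda_1$ by $\Lambda$ in $h_k$. Parametrize the
coefficient of $e_j$ by $(c_j,p_j)$ as in \eqref{U}, with $k$ replaced by
\[
\kappa_j:=k\quad(j\le m),\qquad \kappa_j:=(\Lambda-\sigma_j+k^2)^{1/2}\quad(j>m).
\]
For $j>m$ and $|k|<r_0$ we have $\re\kappa_j^2>0$. So the principal root
$\kappa_j$ is analytic and non-zero, and
$|\im\kappa_j|^2\le|\im\kappa_j|\re\kappa_j=\frac12|\im k^2|\le|k|^2$. All the
$\im\kappa_j$ are positive in the first quadrant. The proof of Lemma \ref{L}
therefore applies, with $r_0$ for $\gamma$, and the free form becomes
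\[
\sum_{j\le n}\big(-2i\kappa_j\,c_j\tilde c_j+\langle p_j,\tilde p_j\rangle\big)
+h_k(v,\tilde v).
\]
The block $A_0$ obtained by deleting $c_1,\dots,c_m$ has a uniformly bounded
inverse for $|k|\le r$. Elimination as in \eqref{schur} gives the extension
\[
B(k)+\sum_{j,l\le m}\big(F(k)^{-1}\big)_{jl}\,u_j(k)\otimes u_l(k),\qquad
F(k):=f(k)-2ik\,\mathrm{Id},
\]
where $B$, the $u_j$ and the $m\times m$ matrix $f=O(\delta)$ are analytic.

Put $g_j:=\varepsilon\,\pf e_j$ and
$\beta_j(\xi):=\langle g_j,\partial_3U(0)\xi\rangle$. As in Proposition \ref{P},
\[
f_{jl}(0)=\delta^2\big(\langle g_j,g_l\rangle
-\langle\beta_j,A_0^{-1}\beta_l\rangle\big)+O(\delta^3),
\]
and the bracket is a sum over the transverse eigenspaces. On the range of
$\pi_{q_0}$ we have $a_j'=p_j$ and $A_0$ is the identity, so the two terms cancel.
On the range of $\pi_q$ with $q\ne q_0$, $UA_0^{-1}U^\top$ equals $G_q$ at $k=0$;
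for $q<q_0$ this follows from Lemma \ref{L} ii) by passing to the limit. That
eigenspace contributes
\[
\langle\pf e_j,\pi_q\pf e_l\rangle
\big(\|\varepsilon\|^2-\langle\varepsilon',G_q\varepsilon'\rangle\big)
=\langle\pf e_j,\pi_q\pf e_l\rangle\,(\lambda_q-\Lambda)
\langle\varepsilon,G_q\varepsilon\rangle .
\]
Hence $f(0)=2\delta^2\Upsilon+O(\delta^3)$.

By Rouch\'e's theorem, $\det F$ has $m$ zeros $k_l(\delta)$ in $\{|k|<r\}$. By
Schwarz's lemma, $\delta^{-2}F(\delta^2z)\to2(\Upsilon-iz)$ locally uniformly in
$z$, so Hurwitz's theorem gives their asymptotics. Near a zero $k_0$, analytic row
and column operations bring $F$ to its Smith form
$\mathrm{diag}((k-k_0)^{n_j})$, where $\sum n_j$ is the order of the zero. Up to an
analytic term, the extension is then
$\sum_j(k-k_0)^{-n_j}y_j(k)\otimes z_j(k)$ with $y_j,z_j$ analytic. Its residue has
rank at most $\sum n_j$.
\end{proof}

\begin{remark}
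In the arXiv version of \cite{BMP}, the matrix $\Upsilon$ has the further term
$\langle\pf e_j,\pi_{q_0}\pf e_l\rangle\|\varepsilon\|^2$. This term is zero if
$m=1$, and the computation above shows that it should be omitted in general. A disc
centered at the origin provides a check, since the proof of Theorem \ref{T:upper}
does not use the asymmetry of $\omega$. Twisting leaves that tube unchanged, so the
pole stays at $k=0$. Accordingly $\Upsilon=0$, whereas the further term is non-zero
at a double eigenvalue.
\end{remark}

\end{document}
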